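# Optimal Resilience and Load for Secure Multi-Party Computation in Large Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dani, King, Movahedi, Saia and Zamani showed that $n$ parties can evaluate an $m$-gate circuit with unconditional security and no setup, at a cost of $\tilde O(m/n+\sqrt n)$ each. They tolerate a static adversary that corrupts a $1/3-\epsilon$ fraction of a synchronous network or a $1/8-\epsilon$ fraction of an asynchronous one. At the same cost, we tolerate every $t<n/3$ in the synchronous model and $t\le(1/3-\epsilon)n$ in the asynchronous model. We prove that the second $\epsilon$ cannot be removed.

We also prove that the $\sqrt n$ term is necessary. In any setup-free Byzantine agreement protocol with linear resilience and polynomially many rounds, the average number of bits sent per party, multiplied by the maximum, is $\Omega(n/\log n)$. Earlier bounds restricted how parties filter their incoming messages, and ours does not. Our asynchronous protocol attains every point of this tradeoff, up to polylogarithmic factors.

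## 1 Introduction

Secure multi-party computation (MPC) lets mutually distrustful parties evaluate a function of their private inputs and learn nothing else. In a large network, no party can afford to talk to all the others. Dani et al. [DKMSZ] avoid this by assigning each gate of the circuit to a small group of parties called a *quorum*. Each party pays $\tilde O(m/n)$ for the gates and $\tilde O(\sqrt n)$ to agree on the quorums.

Their result raises two questions. How much resilience must be given up for scalability? And is the $\sqrt n$ needed at all? We answer both.

### 1.1 Our Contribution

When $n=3t+1$, about half of all random quorums are more than one third corrupted, so they cannot reach agreement internally. We show that such quorums can still count votes exactly, and that this suffices to build quorums recursively in a synchronous network.

For the asynchronous model, we give a quorum formation protocol with resilience $1/3-\epsilon$ and a way to move secrets between quorums that loses no resilience. Both models use a polling protocol that trades total communication against the load on the busiest party.

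For the main lower bound, we show one party many fake executions. Meanwhile, the corrupted parties hide its requests for help by sending imitations of them.

### 1.2 Model

There are $n$ parties, joined pairwise by private authenticated channels. They have private coins, and no broadcast channel or trusted setup. A computationally unbounded adversary corrupts up to $t$ parties before the execution starts and controls them completely.

In the synchronous model, the adversary may be rushing. In the asynchronous model, it chooses a finite delay for each message. *Latency* is the time until all honest parties have output, when each delay is at most one unit. Latency bounds may fail with the protocol's error probability.

Corrupted parties can flood the network, so a bound on computation needs a convention. Messages wait in buffers indexed by sender and protocol step. A party pays only for the buffers it opens and the bits it reads. Our lower bounds count only bits *sent* and allow unlimited reading and computation.

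### 1.3 Problem Statement

**Multi-Party Computation.** A function $f$ is given by an arithmetic circuit over a finite field $\mathbb F$, with $m$ gates, depth $d\ge1$, and fan-in and fan-out at most two. In the ideal execution, the adversary chooses the corrupted parties' inputs and a set $S$ of at least $n-t$ parties. In the synchronous model, $S$ must contain all honest parties. Inputs outside $S$ are replaced by $0$.

As in [DKMSZ], each party receives the value of $f$, the size of $S$, and whether it belongs to $S$. A protocol has *error* $\eta$ if it realizes this functionality, with guaranteed output, to within statistical distance $\eta$ in the universal composability (UC) framework [Can01].

**Byzantine Agreement.** Each party has an input bit. All honest parties must output the same bit, and it must be the input of some honest party. For $t<n/3$, this is solved by MPC for the $O(n)$-gate Boolean function "more than $t$ inputs equal 1".

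### 1.4 Our Results

Let $\kappa\ge\log(nm|\mathbb F|/\epsilon)$ be an integer security parameter, with $\epsilon=1$ in the synchronous case. The notation $\tilde O$ hides factors polynomial in $\kappa/\epsilon$. The high-probability guarantee of [DKMSZ] corresponds to $\kappa=\Theta(\log n)$.

**Theorem 1.** *For every $t<n/3$, there is a synchronous MPC protocol with error $2^{-\kappa}$ in which:*

- *each party sends $\tilde O(m/n+\sqrt n)$ bits and performs $\tilde O(m/n+\sqrt n)$ computation;*
- *the latency is $\tilde O(d)$.*

**Theorem 2.** *For every $\epsilon>0$, $t\le(1/3-\epsilon)n$ and $1\le A\le\sqrt n$, there is an asynchronous MPC protocol with error $2^{-\kappa}$ in which:*

- *the honest parties send $\tilde O(m+nA)$ bits in total;*
- *each party sends $\tilde O(m/n+n/A)$ bits and performs $\tilde O(m/n+n/A)$ computation;*
- *the latency is $\tilde O(d)$.*

The resilience of Theorem 1 is optimal, because agreement is impossible for $t\ge n/3$ [FLM86]. Theorem 2 with $A=\sqrt n$ has the cost of [DKMSZ]. The next theorem shows that the additive terms in both theorems are optimal up to the hidden factors.

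**Theorem 3.** *Let $3\le t<n$ and $A,T\ge1$. Consider an $R$-round synchronous protocol that solves Byzantine agreement with probability at least $0.99$ against $t$ static corruptions. Suppose that, for all inputs and adversaries, the expected number of bits sent is at most $nA$ for the honest parties together and at most $T$ for each of them. Then*
$$AT=\Omega\!\left(\frac{t^2}{n\log(nR)}\right).$$
*In particular, $T=\Omega(\sqrt{n/\log n})$ when $t=\Omega(n)$ and $R=n^{O(1)}$.*

One would like to combine the resilience of Theorem 1 with the asynchrony of Theorem 2. This is impossible.

**Theorem 4.** *Let $n/4\le t<n/3$. There is a Boolean function with an $O(n)$-gate circuit for which the following holds. If an asynchronous MPC protocol for it has error at most $0.01$, latency $R$, and expected honest communication at most $nA$ bits, where $A\ge1$, then*
$$A=\Omega\!\left(\frac{n}{(n-3t)\log(nR)}\right).$$

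Thus $n=3t+1$ forces nearly linear cost per party, and the polynomial dependence on $1/\epsilon$ in Theorem 2 is unavoidable.

**Paper Organization.** Section 2 reviews earlier work and Section 3 collects our tools. Section 4 gives the MPC protocols and Section 5 analyzes them. Sections 6 and 7 develop polling and quorum formation. Section 8 proves the lower bounds, and Section 9 lists open problems.

## 2 Related Work

**Scalable Agreement and MPC.** King et al. [KSSV06] bring almost all parties to agreement at polylogarithmic cost. Reaching every party costs $\tilde O(\sqrt n)$ per party in [KLST11] and in the work of Gelles and Komargodski [GK24]. Braud-Santoni et al. [BGH13] achieve polylogarithmic average cost, but some parties may send a linear number of bits. All of these protocols need slack in the resilience. The quorum-based MPC protocol of Boyle, Chung and Pass [BCP15] also needs slack, and it uses a broadcast channel.

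| Protocol | Task | Network | Resilience | Total bits | Bits per party |
|---|---|---|---|---|---|
| [KLST11, GK24] | agreement | sync | $(1/3-\epsilon)n$ | $n^{3/2}$ | $\sqrt n$ |
| [BGH13] | agreement | sync | $(1/3-\epsilon)n$ | $n$ | $n$ |
| [DKMSZ] | MPC | sync | $(1/3-\epsilon)n$ | $m+n^{3/2}$ | $m/n+\sqrt n$ |
| [DKMSZ] | MPC | async | $(1/8-\epsilon)n$ | $m+n^{3/2}$ | $m/n+\sqrt n$ |
| Theorem 1 | MPC | sync | $t<n/3$ | $m+n^{3/2}$ | $m/n+\sqrt n$ |
| Theorem 2 | MPC | async | $(1/3-\epsilon)n$ | $m+nA$ | $m/n+n/A$ |

*Table 1. Setup-free protocols against a static adversary, omitting polylogarithmic factors.*

**Asynchronous Protocols.** Ben-Or, Kelmer and Rabin [BKR94] achieve MPC for $t<n/3$ with polynomial overhead in $n$. Kapron et al. [KKKSS10] achieve fast agreement with resilience $1/3-\epsilon$, but not with subquadratic communication. Against adaptive adversaries, Blum et al. [BKLL20] obtain subquadratic agreement from cryptography and trusted setup. Mizrahi and Wattenhofer [MW26] obtain subcubic coin tossing without a public-key infrastructure (PKI).

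**Lower Bounds.** Holtby, Kapron and King [HKK08] prove a per-party bound of $\tilde\Omega(n^{1/3})$, which [GK24] improves to $\Omega(\sqrt n)$. These bounds concern parties that choose, before each round, a limited set of senders to listen to.

Boyle, Cohen and Goel [BCG21] achieve polylogarithmic load with cryptography and a PKI. They allow arbitrary filtering and show that such setup is needed to pass from almost-everywhere to full agreement in a *single round*. Theorem 3 has neither restriction. Theorem 4 adapts to asynchrony the argument of Damgård, Larsen and Nielsen [DLN19] for $n=2t+1$.

**Techniques We Build On.** Layered sampler networks come from [KSSV06], and [DKMSZ] runs MPC inside them. Seed-indexed quorums and polls regulated by quorums come from [KLST11, GK24]. Counting false candidates with a sampler comes from [BGH13]. Recursion on halves is due to [BGP92, CW92], and we use the phase-king protocol of Berman, Garay and Perry.

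Fake executions appear in [HKK08, BCG21]. We combine them with the information-theoretic analysis of disjointness [BJKS04, Jay09], applied to one party against all the others as in [PVZ12].

## 3 Preliminaries

**Notation.** Logarithms are binary. Put $\gamma=\epsilon/1000$. Let $r$ be the least power of $4$ that is at least $C\kappa/\gamma^3$, where $C$ is a large constant. Put $\lambda=4\kappa+\log r+10$. A *seed* is a pair of $\lambda$-bit strings. Set
$$\tau=r/2-1\ \text{(synchronous)},\qquad \tau=(r-1)/3\ \text{(asynchronous)}.$$

An event is *rare* if its probability is at most $e^{-\gamma^2r}$. Our analysis excludes $(nmr)^{O(1)}$ rare events and at most $\lceil\log n\rceil$ further events of probability at most $2rn2^{-\lambda}$ each. Their total probability is below $2^{-\kappa}$. "With high probability" means outside these events.

**Classic MPC.** We use two known results.

**Fact 1.** *Consider a randomized Boolean circuit of size $\mathrm{poly}(r)$ with an input and a private output for each of $r$ parties. It can be evaluated with UC error $2^{-r}$, and with $\mathrm{poly}(r)$ cost and latency, in either of these settings:*

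- *(a) The network is synchronous, has a broadcast channel, and has fewer than $r/2$ corruptions [RB89, CDN15].*
- *(b) The network is asynchronous, $r=3\tau+1$, and there are at most $\tau$ corruptions [BKR94, CGHZ16]. The adversary selects at least $2\tau+1$ parties that have supplied inputs, and the other inputs become $\bot$. Output is guaranteed once all honest parties have started.*

We call either protocol **CMPC**. A participant stops when its $\mathrm{poly}(r)$ budget is spent, so the cost bound holds even if too many participants are corrupted.

**Fact 2** ([PW96]; see also [BHR07]). *A randomized circuit of size $\mathrm{poly}(r)$ generates keys for $r$ synchronous parties with the following property. If fewer than $r/2$ parties are corrupted, they can use and refresh these keys to perform any number of broadcasts, with cost $\mathrm{poly}(r)$ and error $2^{-r}$ per bit.*

**Samplers.** The following lemma is standard.

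**Lemma 1.** *Let $|U|=u$, $b>0$ and $D\ge\gamma^{-2}(u/b+\log M+1)$. Partition the index set $[M]$ into classes. There are $M$ lists in $U^D$ such that:*

1. *for every $Z\subseteq U$, fewer than $b$ lists have more than a $|Z|/u+\gamma$ fraction of their entries in $Z$;*
2. *each element occurs at most $6M_0D/u+\log(4uM)$ times in each class of $M_0$ lists.*

*Proof.* Choose all entries independently and uniformly. By Hoeffding's inequality, the first property fails with probability at most $2^uM^{\lceil b\rceil}e^{-2\gamma^2D\lceil b\rceil}\le e^{-2}$. A binomial variable $X$ satisfies $\Pr[X\ge x]\le2^{-x}$ for $x\ge6\mathbb EX$. So the second property fails with probability at most $1/4$. ∎

**Seats and Quorums.** A network of $n$ parties has $N=r2^{\lceil\log n\rceil}$ *seats*. A seat is a process run by a fixed party, its *holder*, and it has no access to that party's private input. Each party holds $\tilde O(1)$ seats. The analysis will designate some seats with honest holders as *reliable*. This designation depends only on the corrupted set.

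Each task has a label $g$. There are $(nmr)^{O(1)}$ labels, divided into classes. Apply Lemma 1 with $b=N$ and $D=r$, using one list for each seed and label. This fixes a list $Q(s,g)$ of $r$ seats, called a *quorum*. Each position in the list acts as a separate *member*.

Suppose an $\alpha$ fraction of the seats are unreliable. A quorum is *bad* if more than $(\alpha+\gamma)r$ of its members are unreliable. A seed is *good* if none of its quorums is bad. Lemma 1 gives:

- **(Q1)** Fewer than $N$ pairs $(s,g)$ give a bad quorum. Hence fewer than $N$ seeds are not good.
- **(Q2)** For every seed and every class of $M_0$ labels, each seat has $\tilde O(1+M_0/N)$ memberships.

**Authenticated Sharing.** We use the scheme of Rabin and Ben-Or [RB89]. Encode a value $z$ in a binary field with at least $2^r$ elements. Choose Shamir shares $z_1,\dots,z_r$ from a random polynomial of degree at most $\tau$. For all $a,b\in[r]$, choose a uniform key $(u_{ab},v_{ab})$ and form the tag $u_{ab}z_b+v_{ab}$. Entry $b$ of the *sharing* contains $z_b$, its $r$ tags, and the keys $(u_{bc},v_{bc})$ for all $c$.

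To *decode* a set of entries, accept each share that passes its check against at least $\tau+1$ of the entries present. If $\tau+1$ shares are accepted, interpolate from the first $\tau+1$. Otherwise, fail.

**Lemma 2.** *Suppose an adversary holds fewer than $\tau$ entries of a correctly generated sharing of $z$. It may alter these and withhold any others. The distribution of its entries does not depend on $z$. Except for a rare event:*

1. *decoding returns $z$ or fails;*
2. *the adversary's view and actions determine which of these happens;*
3. *decoding returns $z$ if $\tau+1$ of the other entries are present.*

*Proof.* Privacy is that of Shamir's scheme. Condition on $z$ and the adversary's entries. Each key coefficient $u_{ab}$ that it does not hold is uniform. Each share that it does not hold is also uniform, because it holds at most $\tau-1$ shares.

So a check between altered data and an entry outside its control passes with probability at most $2^{-r}$. Except with probability $r^22^{-r}$, every check involving an outside entry passes exactly when its data are unaltered. This proves (2) and (3). Every accepted share passes some outside check, which proves (1). ∎

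The lemma also holds when entries arrive one at a time. Until the first exceptional check, the adversary can predict every outcome and so learns nothing from it.

## 4 Our Protocols

Both protocols start with quorum formation, which Section 7 establishes.

**Theorem 5.** *Assume the hypotheses of Theorem 1, with $A=\sqrt n$, or those of Theorem 2. There is a protocol with latency $\tilde O(1)$, total communication $\tilde O(nA)$ and per-party cost $\tilde O(n/A)$ such that, with high probability:*

1. *all honest parties and all reliable seats output the same seed $s$;*
2. *every quorum $Q(s,g)$ has fewer than $\tau$ unreliable members;*
3. *in the synchronous case, any designated party can afterwards broadcast a bit with $\tilde O(1)$ latency and per-party cost.*

Write $Q_g=Q(s,g)$. We extend the circuit as follows.

- An input node $I_j$ produces the input of party $j$ and a flag $b_j$, which records whether $j\in S$.
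- An addition tree computes $\sum_jb_j$ over the integers.
- A copying tree carries this sum and the value of $f$ to output nodes $O_1,\dots,O_n$. Node $O_j$ also receives $b_j$.

The extended circuit has $m+O(n)$ nodes, bounded degree, and depth $d+O(\log n)$. Its nodes form one class of labels.

A quorum *hands* a value to a recipient as follows. Its CMPC instance outputs a fresh sharing of the value, one entry per member. The members send their entries to the recipient, who tries to decode after each arrival.

> **Protocol 1: Eval**, at node $u$.
>
> 1. Each member of $Q_u$ obtains its entry of a sharing for each incoming wire, and supplies these entries to CMPC.
> 2. Inside CMPC, decode the incoming values and apply the operation of $u$.
> 3. For each outgoing wire $(u,v)$, create inside CMPC a fresh sharing $(w_1,\dots,w_r)$ of its value. Hand $w_b$ to member $b$ of $Q_v$.
>
> At $I_j$, the entries come directly from party $j$, who shares its input. If they decode to an element of $\mathbb F$, that element is the input and $b_j=1$. Otherwise both are $0$. All members learn $b_j$.
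>
> At $O_j$, hand the result to party $j$.

### 4.1 Synchronous MPC

Each quorum needs its own broadcast channel in order to run CMPC.

> **Protocol 2: Synchronous MPC.**
>
> 1. Form the quorums.
> 2. Arrange the circuit's quorums in a balanced binary tree. From the root down, each quorum uses CMPC to generate the keys of Fact 2 for its children, and hands each key to its owner. The root broadcasts by Theorem 5. Every other quorum broadcasts with the keys it received.
> 3. Run Eval at all input nodes, using $\bot$ for missing entries. Then run it at the other nodes in order of depth.

### 4.2 Asynchronous MPC

The input quorums must decide when to stop waiting. Batcher's sorting network [Bat68] gives a bounded-degree AND/OR circuit that tests whether at least $n-t$ flags equal $1$. It has size $O(n\log^2n)$ and depth $O(\log^2n)$. Attach to its output a copying tree with leaves $D_1,\dots,D_n$. The nodes of this monotone circuit form another class of labels. We evaluate it using Bracha's amplification rule [Bra87].

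> **Protocol 3: Asynchronous MPC.** A participant starts once it knows the seed.
>
> 1. A member of $Q_{I_j}$ starts Eval when it receives its entry from $j$. If it hears $D_j$ first, it starts with $\bot$ instead.
> 2. For each node $g$ of the monotone circuit, a member of $Q_g$ sends $\mathsf{Fire}(g)$ once, to $Q_g$ and to the quorums that use $g$. It does so when its *condition* holds, or when it has this message from $\tau+1$ members of $Q_g$. A recipient *hears* $g$ when it has the message from $2\tau+1$ members.
> 3. For $g=I_j$, the condition is that the member has learned $b_j=1$. For other $g$, it is that the predecessors heard so far make $g$ true.
> 4. At each remaining node of the extended circuit, a member starts Eval when it has decoded all its entries.

### 4.3 Remarks

As in [DKMSZ], the samplers are obtained by the probabilistic method and are part of the protocol's description. They are public and work for every corrupted set. The tables have size $2^{O(\kappa)}$, which is polynomial in $n$ when $\kappa=O(\log n)$. We charge one step per item looked up, in either direction. A party keeps running its seats after it has produced its own output.

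## 5 Proof of Theorems 1 and 2

Quorum formation does not depend on the inputs, so the simulator can run it itself. Assume that it succeeds, and give the adversary control of all unreliable seats. In each CMPC instance, the corrupted members are then fixed before any reliable member starts, and there are fewer than $\tau$ of them.

In the asynchronous case, Fact 1(b) and UC composition let us replace every instance by its ideal functionality.

In the synchronous case, we make the replacement down the key tree. Suppose a parent's instance is ideal. By Lemma 2, the reliable members of its children receive correct keys, and the adversary learns only the other members' keys. Facts 2 and 1(a) then apply to the children.

From now on all instances are ideal, and we exclude the rare events of Lemma 2.

### 5.1 Input Commitment

**Lemma 3.** *Every input node finishes within time $\tilde O(1)$. The set $S=\{j:b_j=1\}$ has at least $n-t$ elements, and every honest party in $S$ contributes its true input. In the synchronous case, $S$ contains all honest parties.*

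*Proof.* The claim about true inputs and the synchronous case follow from Lemma 2. Consider the asynchronous case.

Suppose a reliable member hears $g$. Then at least $\tau+1$ reliable members of $Q_g$ have fired. So all of them fire, and all reliable recipients hear $g$ within two time units. Moreover, the first reliable member to fire did so because its condition held. Conversely, if the condition holds for every reliable member of $Q_g$, then all reliable recipients hear $g$.

By induction along the circuit, if a reliable member hears some $D_j$, then at least $n-t$ flags already equal $1$. In that case the output of the threshold test has been heard, so all reliable recipients hear every $D_i$ within $O(\log n)$ further time.

Let $\theta=\tilde O(1)$ be a time by which the seed is known and all entries sent by honest parties have arrived. Suppose no reliable member hears any $D_j$ by time $\theta$. Then the instance of every honest party uses at least $\tau+1$ reliable entries and outputs flag $1$. So the threshold test fires. In either case, all $D_j$ are heard within time $\tilde O(1)$, and every input instance starts and finishes.

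Finally, if an honest party has flag $0$, then some reliable member heard $D_j$, so $|S|\ge n-t$. Otherwise $S$ contains all honest parties. ∎

### 5.2 Security of Circuit Evaluation

Consider a node whose predecessors have finished. All reliable members of those quorums forward their entries. By Lemma 2, every reliable member at this node decodes its correct entry. The instance at this node uses at least $\tau+1$ reliable entries for each wire, so it decodes the correct values. By induction, every honest party receives the correct output.

The simulator runs the protocol with all honest inputs set to $0$. It extracts each corrupted party's input by decoding the entries supplied at its input node. When all input nodes have been evaluated, it submits these inputs and $S$ to the functionality. This happens before any output node is evaluated, since every output depends on all the flags.

At the output node of a corrupted party, the simulator shares the value returned by the functionality. It releases an honest party's output when the simulated party decodes.

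Of each wire sharing and each honest input sharing, the adversary learns fewer than $\tau$ entries. The same holds for each sharing handed to a reliable member or an honest party. By Lemma 2, the distribution of these entries does not depend on the shared values.

The lemma also shows that the adversary's own view and actions determine the honest parties' flags and the times at which decoding succeeds. Message lengths are fixed. So the real and simulated executions can be coupled to agree outside the excluded events, and the error is at most $2^{-\kappa}$.

### 5.3 Cost Analysis

There are $m+O(n\log^2n)$ nodes, and each costs its members $\mathrm{poly}(r)$. By (Q2), a seat has $\tilde O(1+m/n)$ memberships, whatever seed it holds. Every layer takes $\mathrm{poly}(r)$ time. Adding the costs in Theorem 5 proves Theorems 1 and 2. ∎

## 6 Load-Balanced Polling

Suppose the reliable seats know a seed but a given party does not. The party would like to ask a random sample of seats, yet the seats cannot afford to answer everyone. We route requests through quorums, which limit their number. The protocol works in both network models.

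Round $A\le\sqrt n$ down to a power of two. Let $K$ be the field with $N/A$ elements, and fix $X\subseteq K$ with $|X|=A$. Identify the seats with $X\times K$. Divide the parties into $\lceil n/B\rceil$ blocks of size at most $B=\lceil A/100\rceil$. Give the parties $j$ in each block distinct slopes $a_j\in K$.

Party $j$ draws a uniform vector $c\in K^r$. It has $rA$ *positions* $(k,x)\in[r]\times X$. Position $(k,x)$ is located at the seat $(x,a_jx+c_k)$.

There is an *entry* label $e_j$ for each party. For each block and each pair $(k,x)$, there is a complete binary tree of labels with leaf set $K$. The entry labels form one class, and the tree nodes of each depth form another.

Each seat holds at most one seed and acts only in that seed's quorums. Messages carry the seed as a tag. A recipient *accepts* a message from a quorum when at least $0.6r$ members have sent it.

> **Protocol 4: Poll.**
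>
> 1. Each seat advertises its seed to all parties in one uniformly random block. Each member of $Q(s,e_j)$ sends a confirmation of $s$ to $j$.
> 2. Party $j$ reads one advertisement from each seat in a uniformly random set of $r\lceil n/B\rceil$ seats. For each seed $s'$ it reads, it listens to $Q(s',e_j)$. If it accepts a confirmation, it sends $c$ to that quorum.
> 3. A member of $Q(s,e_j)$ takes the first vector $c$ that it receives from $j$. It sends the *request* $(j,c)$ to the roots of all $rA$ trees of $j$'s block.
> 4. In tree $(k,x)$, the destination of $(j,c)$ is the leaf $y=a_jx+c_k$. A member that accepts a request forwards it one step towards $y$, and from the leaf to seat $(x,y)$. It skips the request if it has already forwarded one with the same party or the same destination.
> 5. A seat accepts at most one request per tree. If it accepts $(j,c)$ from tree $(k,x)$, it *serves* $j$ at position $(k,x)$.

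Misrouted requests are ignored. A root reads one request from each member of each entry quorum of its block. Any other node with $w$ leaves reads at most $w$ requests from each member of its parent.

**Lemma 4.** *Poll has the following properties. Costs include one message of $\tilde O(1)$ bits for each position served.*

1. *Each honest party has cost $\tilde O(n/A)$ in every execution.*
2. *If at most $0.34N$ seats are unreliable, the honest parties send $\tilde O(nA)$ bits in total.*
3. *Suppose also that all reliable seats obtain the same good seed. With high probability, within $O(\log N)$ further time, each honest party is served at all but $0.04rA$ of its positions located at reliable seats.*
4. *Fix a set of seats before $c$ is drawn. Except for a rare event, the fraction of $j$'s positions located in that set is within $\gamma$ of its density.*

*Proof.* (1) Steps 1 and 3 cost $\tilde O(A)$ per party. Steps 2 and 5 cost $\tilde O(n/A)$. There are $\tilde O(n)$ trees, so (Q2) gives each seat $\tilde O(2^i)$ memberships at depth $i$. Each such membership costs $\tilde O(|K|/2^i)$, and $|K|=\tilde O(n/A)$.

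(2) Only Steps 2, 4 and 5 need an argument. If an honest party $j$ accepts a confirmation of $s'$, then $Q(s',e_j)$ either is bad or has a reliable member holding $s'$. By (Q1) and (Q2), there are $\tilde O(N)$ such pairs $(s',j)$.

Call a triple (seed, request, tree) *active* if a seat with an honest holder forwards or serves it in Step 4 or 5. An active triple follows a single path, so it costs $\tilde O(1)$. Consider the first such seat to act on it.

- If that seat acts as a root member, charge the triple to the seat. Each seat is charged $\tilde O(B)$ times.
- Otherwise, it accepted the triple from a tree quorum in which only corrupted members sent it. That quorum is bad. There are fewer than $N$ bad quorums. Each has at most $2r$ listeners, and each listener acts on at most $B$ requests.

Hence there are $\tilde O(NB)=\tilde O(nA)$ active triples.

(3) Let $s$ be the common seed, and let $j$ be honest. Except for a rare event, at least half of the seats that $j$ reads are reliable. The probability that none of these advertises to $j$'s block is at most $e^{-r/2}$. So $j$ reads $s$ and accepts its confirmation. Since every quorum of $s$ has at least $0.65r$ reliable members, $j$'s request reaches all the roots.

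Any request accepted from an entry quorum of $s$ was sent by at least $r/4$ reliable members. Each of them sends only one request. So reliable root members accept at most four distinct requests from any party. By induction down the trees, reliable seats accept no others.

Fix $k$. Two lines with different slopes meet in at most one point. So there are at most $4(B-1)<0.04A$ values of $x$ for which another accepted request in tree $(k,x)$ has the same destination as $j$'s. For every other $x$, all reliable members on the path forward $j$'s request, and its seat serves it if that seat is reliable.

(4) The lines of slope $a_j$ partition $X\times K$, and $j$ chooses $r$ of them independently. Apply Hoeffding's inequality. ∎

## 7 Quorum Formation

We now prove Theorem 5.

### 7.1 The Synchronous Case

Split the parties recursively into two nearly equal halves. Each resulting set $V$ runs a protocol whose output is a $\lambda$-bit string. A single party just chooses a random string. Sets on the same level run in parallel, on a fixed schedule.

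If less than a third of $V$ is corrupted, the same is true of at least one half. So the corrupted set determines a path of such sets from the whole network down to one honest party. We show by induction that each set on this path outputs a common uniform string, up to the excluded events.

The difficulty is that the parties do not know which half is on the path. The other half may send different strings to different parties.

Let $n'=|V|\ge2$. The set $V$ has its own $N=r2^{\lceil\log n'\rceil}$ seats, distributed evenly among its parties, and its own quorum table. Using Lemma 1 with $b=\gamma N$, give each seat a list of $r$ parties from each half.

> **Protocol 5: Merge**, in the set $V$.
>
> 1. For $a=1,2$, the parties of half $a$ send their output to the seats that list them. Each seat sets $z_a$ to the majority value, or to $0^\lambda$ if there is none.
> 2. Run Poll twice with $A=\sqrt{n'}$. In run $a$, each seat uses the seed $(z_a,z_a)$. Each party draws a fresh vector $c$ and uses it in both runs. A seat reports $(z_1,z_2)$ at each position that it serves in either run.
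> 3. For $a=1,2$, each party sets $\sigma_a$ to the value reported in coordinate $a$ at a $0.6$ fraction or more of its positions, or to $0^\lambda$ if there is none. It lets $\Lambda_a$ contain $0^\lambda$ and all values reported at a $0.15$ fraction or more. It *trusts* the seed $(\sigma_1,\sigma_2)$ and *supports* the seeds in $\Lambda_1\times\Lambda_2$.
> 4. Run the agreement protocol of Lemma 7 on each bit of the trusted seed. Call the result $s$.
> 5. The quorum $Q(s,g_0)$, for a fixed label $g_0$, generates a random $\lambda$-bit string by CMPC, broadcasting by Lemma 7. Its members broadcast the result, and everyone outputs the majority value.

Suppose $V$ is on the path. Let $a^*$ be its half on the path, and let $z$ be that half's output. A seat is *reliable* if its holder is honest and its list in half $a^*$ has an honest majority. At most a $1/3+1/r+\gamma\le0.34$ fraction of the seats are unreliable. Every reliable seat has $z_{a^*}=z$.

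**Lemma 5.** *With high probability, every seed with $z$ in coordinate $a^*$ is good. Every seed trusted by an honest party has this form and is supported by all honest parties. Each party supports at most $49$ seeds.*

*Proof.* By (Q1), fewer than $N$ strings occur in coordinate $a^*$ of a seed that is not good. This set of strings is fixed before $z$ is drawn. So the first claim fails with probability at most $N2^{-\lambda}$.

In particular, $(z,z)$ is good, and Lemma 4 applies to run $a^*$. At most a $0.35$ fraction of an honest party's positions are unreliable, and at most a further $0.04$ are unserved. Hence $\sigma_{a^*}=z$.

For the other coordinate, group the reliable seats by their value. There are at most $N$ groups, all fixed before the vectors $c$ are drawn, so Lemma 4(4) applies to each.

Suppose an honest party sees a value at a $0.6$ fraction of its positions. At least a $0.25$ fraction of its positions then lie in that value's group. So every honest party sees the value at a fraction of at least $0.25-2\gamma-0.04>0.15$. The default value is always supported. Finally, $|\Lambda_a|\le7$. ∎

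We next count votes. Fix a balanced binary tree of labels with root $g_0$ and one leaf per party. Each party takes part in the following procedure under every seed it supports. It uses the result obtained under the seed it trusts.

> **Protocol 6: Count.**
>
> 1. Each party sends a bit to its leaf quorum. Each member takes the received bit as its value.
> 2. Going up, each member takes the median of the values sent by each child quorum, and adds the two medians.
> 3. Going down, each member takes the median of the values sent by the parent quorum. Each party takes the median from its leaf quorum.
>
> Missing values count as $0$, and we use the lower median.

A designated sender can also *announce* a bit. It sends the bit to the root quorum, and Step 3 distributes it.

**Lemma 6.** *Suppose $t_V$ parties of $V$ are corrupted and $h$ honest parties send $1$. Then every honest party's count lies in $[h,h+t_V]$. A bit announced by an honest sender, whose identity is known to all, reaches every honest party.*

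*Proof.* Fix a seed trusted by an honest party. By Lemma 5, all honest parties run its instance, and all its quorums have honest majorities. So every median lies between two honest values.

By induction, an honest member's value at a node is at least the number of honest ones below it. It exceeds that number by at most the number of corrupted parties below it. Step 3 preserves the range of the honest values at the root. ∎

These are the guarantees of an all-to-all vote, so we can run the phase-king protocol.

**Lemma 7.** *Given the conclusion of Lemma 5, the parties of $V$ can perform Byzantine agreement and broadcast without error, at $\tilde O(1)$ latency and per-party cost per bit.*

*Proof.* Put $t'=\lceil n'/3\rceil-1\ge t_V$. Each party keeps a bit, initially its input. There is one phase for each $(a,i)\in\{1,2\}\times[r]$. In that phase, a party regards the holder of member $i$ of $Q((\sigma_a,\sigma_a),g_0)$ as the king. A phase has three steps.

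1. For each bit $b$, count the parties holding $b$. Propose $b$ if the count is at least $n'-t'$.
2. For each $b$, count the parties proposing $b$. Adopt $b$ if the count exceeds $t'$. Become *firm* for this phase if it is at least $n'-t'$.
3. The king announces its bit, and parties that are not firm adopt it.

Honest proposals for both bits would imply $n'-t_V\ge2(n'-t'-t_V)$, and hence $n'\le3t'$. So honest parties propose at most one bit, and only that bit can be adopted in Step 2. If an honest party is firm, at least $n'-2t'>t'$ honest parties proposed its bit, and all honest parties adopt it.

If the honest parties start a phase with the same bit, they all become firm on it. When $a=a^*$, they agree on the king, and at least one such king is honest. After that king's phase they all hold the same bit. This proves agreement and validity.

To broadcast, announce a bit and then agree on the received bits. ∎

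By validity, the seed $s$ of Step 4 has $z$ in coordinate $a^*$, so it is good. Fact 1(a) then makes the output of Step 5 common and uniform. This completes the induction.

The whole network uses its seed $s$ from Step 4. Its quorums have at most $0.35r<\tau$ unreliable members, and Lemma 7 supplies broadcast. By Lemma 4(1), Merge costs each party $\tilde O(\sqrt{n'})$, even in sets off the path. Summing over the levels proves the synchronous case of Theorem 5. ∎

### 7.2 The Asynchronous Case

Put $\beta=1/3-\epsilon$ and $h=\lceil\log n\rceil$.

**The Layered Network.** Level $\ell\in\{0,\dots,h\}$ has $M_\ell=2^{h-\ell}$ nodes. Each has $N_\ell=2^\ell r$ seats, indexed by $\mathbb Z_{N_\ell}$. We apply Lemma 1 three times per level, the last two only for $\ell\ge1$.

- Each node receives a list of $N_\ell$ parties to hold its seats. Here $b=\gamma M_\ell$.
- Each node receives a list of $r$ *children* from level $\ell-1$. Here $b=\gamma M_\ell$.
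- Each $p\in\mathbb Z_{N_\ell}$ receives a list $\Gamma(p)$ of $r^2$ elements of $\mathbb Z_{N_{\ell-1}}$. Here $b=\gamma N_\ell/r$.

Our choice of $r$ satisfies the hypothesis in each case. Each party holds $\tilde O(1)$ seats. Each node and each seat index occurs in $\tilde O(1)$ lists.

Every node generates a random string, its *coin*. The coin contains an independent *shift* in $\mathbb Z_{N_{\ell+1}}$ for each occurrence of the node in a list of children. The coin of the root is a seed.

Let $\sigma_1,\dots,\sigma_r$ be the shifts that a node's children generate for it. On level $0$, set $\sigma_c=c$. *Committee* $p$ of the node has $r$ roles, and its role $c$ is played by seat $p+\sigma_c$. Thus each seat plays $r$ roles.

> **Protocol 7: Node-Coin.**
>
> 1. Seat $p$ learns $\sigma_c$ when more than half of the entries of $\Gamma(p)$ in child $c$ report the same value. It then starts its role of index $c$.
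> 2. Each message names its sending and receiving roles. A seat defers communication with a role of index $c$ until it has learned $\sigma_c$.
> 3. Committee $0$ generates the coin by CMPC.
> 4. The coin travels down a balanced binary tree of all the committees, and from committee $p$ to seat $p$. A recipient adopts a value when $\tau+1$ roles of the sending committee report it.
> 5. A seat that has adopted the coin reports the shifts to the seats that list it in the parent nodes.

No seat waits for all $r$ shifts. A role whose shift is missing or disputed will count as corrupted.

A node is *good* if at most a $\beta+\gamma$ fraction of its seats have corrupted holders, and at most $3\gamma r$ entries in its list of children are not good. By induction, less than a $2\gamma$ fraction of each level is not good, since less than a $\gamma$ fraction violates each condition. In particular, the root is good.

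A seat $p$ of a good node is *reliable* if its holder is honest and, in every good child, most entries of $\Gamma(p)$ are reliable. We claim that at most a $\beta+2\gamma$ fraction of a good node's seats are unreliable. This holds on level $0$. On higher levels, $\beta+3\gamma<1/2$, so each good child disqualifies fewer than $\gamma N_\ell/r$ seats. The claim follows by induction.

Both definitions depend only on the corrupted set. In particular, they do not depend on the shifts.

**Lemma 8.** *Up to rare events, the good nodes have independent uniform coins. Every reliable seat of a good node on level $\ell$ adopts that node's coin by time $(\ell+1)\,\mathrm{poly}(r)$.*

*Proof.* We replace the CMPC instances of good nodes by ideal ones, level by level. The coins of ideal instances can be drawn at the start of the execution.

Consider a good node on level $\ell\ge1$. Call role $c$ of committee $p$ *sound* if child $c$ is good and seat $p+\sigma_c$ is reliable. The shifts of good children are independent and uniform. By Hoeffding's inequality, except for a rare event, the number of unsound roles in a given committee is at most
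$$3\gamma r+(\beta+3\gamma)r<\tau.$$
On level $0$, call a role sound if its holder is honest. The same bound then holds directly.

Condition on the coins of the lower levels. This fixes the set of sound roles. By induction, every reliable seat learns the correct shift of every good child. So any two sound roles identify each other correctly, and they share a private authenticated channel with finite delay. We attribute all communication with other roles to the adversary.

Fact 1(b) therefore applies to committee $0$, and we replace its instance by an ideal one. In Step 4, a false value has fewer than $\tau$ senders, while the true value eventually has more than $\tau$. So every reliable seat adopts the coin. The level takes $\mathrm{poly}(r)$ time. ∎

The root has $N=N_h$ seats, and these are the seats of Theorem 5. Each party has spent $\tilde O(1)$ so far. By (Q1), the root's seed is good except with probability $N2^{-2\lambda}$. Its quorums then have at most $(\beta+3\gamma)r<\tau$ unreliable members.

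Finally, run Poll, and let each seat report its seed at every position it serves. A party outputs a seed reported at more than half of its positions. By Lemma 4, the true seed is reported at a fraction of at least $0.61$, and false seeds at a fraction of at most $0.35$. The same lemma gives the costs. This proves the asynchronous case of Theorem 5. ∎

## 8 Lower Bounds

### 8.1 Preliminaries

Put $L=\log(2n^2R+1)$. A collection of messages can be encoded by listing each bit with its sender, recipient and round, followed by an end marker. So a random collection $Z$ containing $e$ bits in expectation satisfies
$$H(Z)\le(e+1)L.\tag{1}$$

Write $\mathrm{TV}$ for statistical distance and $h^2(P,P')=\frac12\|\sqrt P-\sqrt{P'}\|_2^2$ for squared Hellinger distance. We use the following standard facts (see [BJKS04]).

- The distance $h$ is a metric, it does not increase under randomized maps, and $\mathrm{TV}\le\sqrt2\,h$.
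- If two joint laws have the same first marginal, their $h^2$ is the average of the conditional values of $h^2$.
- If $U$ is a uniform bit, then $I(U;Z)$ is at least $h^2$ between the two conditional laws of $Z$.

When parties have independent inputs and coins, the probability of a transcript is a product with one factor per party. We use this through the following inequality of Jayram [Jay09].

**Lemma 9.** *Suppose that laws $Z_S$, for $S\subseteq W$, have the form $Z_S(z)=\prod_{i\in W}\phi_i(z,\mathbf 1_{i\in S})$. Then $h(Z_S,Z_{S'})=h(Z_\emptyset,Z_{S\cup S'})$ for disjoint $S,S'$, and*
$$h^2(Z_\emptyset,Z_W)\le4\sum_{i\in W}h^2(Z_\emptyset,Z_{\{i\}}).$$

*Proof.* The identity follows from $Z_SZ_{S'}=Z_\emptyset Z_{S\cup S'}$. For $M$ disjoint sets, the Euclidean inequality $\sum_{a<b}\|v_a-v_b\|^2\le M\sum_a\|v_a\|^2$ then gives
$$\sum_{a<b}h^2(Z_\emptyset,Z_{S_a\cup S_b})\le M\sum_ah^2(Z_\emptyset,Z_{S_a}).$$
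Average over perfect matchings. Some way of merging the sets in pairs increases $\sum_ah^2(Z_\emptyset,Z_{S_a})$ by a factor of at most $M/(M-1)$. Start from the singletons, padded with empty sets to a power of two, and merge repeatedly. The total factor is at most $\prod_{i\ge1}2^i/(2^i-1)<4$. ∎

### 8.2 Proof of Theorem 3

Set
$$q=\lfloor t/3\rfloor,\qquad T'=\lceil100T\rceil,\qquad\theta=T'/q,\qquad\rho=nALT'/q^2.$$
We assume $\rho\le10^{-8}$ and derive a contradiction.

Fix a set $J$ of $q$ parties, and let $W$ contain the rest. One party of $J$ will be an honest victim. We arrange that the victim has little influence on $W$, and that $W$ has little influence on the victim.

**Worlds.** A *script* is a sequence of $R$ messages on one directed channel. The silent script is $\bot$. Let $\mathcal Y$ be the finite set of script vectors $y=(y_i)_{i\in W}$ with at most $T'$ bits in total.

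For now, let $\nu_j$ be an arbitrary distribution on $\mathcal Y$ for each $j\in J$. Let $\nu_{ji}$ be its $i$th marginal, and put $p_{ji}=1-\nu_{ji}(\bot)$. Call $i$ *heavy for $j$* if $p_{ji}>\theta$. Since $\sum_ip_{ji}\le T'$, fewer than $q$ parties are heavy for $j$. Write $\bar y$ for $y$ with the heavy coordinates made silent. Define a distribution $\mu_{ji}$ by
$$\mu_{ji}(x)=\frac{\nu_{ji}(x)}{\max(\theta,p_{ji})}\qquad(x\ne\bot),$$
with the remaining mass on $\bot$.

A *world* is the following execution, in which $J$ is corrupted. The parties in $W$ are honest and have a common uniform input $b$. Independently for each $j\in J$:

- Set $V_j=1$ with probability $1/4$, and $V_j=0$ otherwise.
- If $V_j=1$, set all $U_{ji}=0$. Otherwise, let the $U_{ji}$, for $i\in W$, be independent bits of mean $1/3$.
- Draw independent scripts $\xi_{ji}\sim\mu_{ji}$. Party $j$ plays $\xi_{ji}$ to $i$ if $U_{ji}=1$, and is silent to $i$ otherwise.

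Let $S$ be the vector of scripts that $W$ sends to $j$. Let $P_j^y$ be the law of $(b,S)$ when $j$ instead plays the fixed vector $y$. Write $P_j$ for the case where $j$ is silent. This is the law in a world conditioned on $V_j=1$.

**Lemma 10.** $\displaystyle\sum_{j\in J}\mathbb E_{y\sim\nu_j}\,h^2(P_j,P_j^{\bar y})\le120\,\theta nAL.$

*Proof.* Let $\Pi$ consist of all messages sent by $W$. Put $\omega=(b,\xi_{-j},V_{-j})$, where $-j$ omits the variables of party $j$. Let $Z_j^y$ be the law of $(\omega,\Pi)$ when $j$ plays $y$. Let $\Delta_{ji}(x)$ be $h^2$ between $Z_j^\bot$ and the law in which $j$ plays $x$ to $i$ and is otherwise silent.

Given $\omega$, the parties in $W$ have independent coins and independent incoming scripts. So Lemma 9 applies for each fixed $y$. For $i$ not heavy and $x\ne\bot$, we have $\nu_{ji}(x)=\theta\mu_{ji}(x)$. Therefore
$$\mathbb E_{y\sim\nu_j}h^2(P_j,P_j^{\bar y})\le\mathbb E_{y\sim\nu_j}h^2(Z_j^\bot,Z_j^{\bar y})\le4\theta\sum_i\mathbb E_{x\sim\mu_{ji}}\Delta_{ji}(x).\tag{2}$$

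Now fix $i$, and view the world as a two-party protocol with public randomness $(b,\xi)$. Alice holds $(U_{ji})_j$ and runs party $i$. Bob holds $(V_j)_j$, privately samples the other $U$'s, and runs $W\setminus\{i\}$. Their transcript $\Pi_i$ consists of all messages sent by $i$ and all messages sent from $W$ to $i$. This protocol is defined for all inputs, including those with $U_{ji}=V_j=1$.

In a world, the pair $(U_{ji},V_j)$ equals $00$, $10$ and $01$ with probabilities $1/2$, $1/4$ and $1/4$. Equivalently, a uniform bit $G_j$ selects one coordinate to be $0$, and the other coordinate is uniform. Given $G$, all these input bits are independent.

Fix $(b,\xi,G_{-j})$, and let $\Gamma_{uv}$ be the law of $\Pi_i$ when $(U_{ji},V_j)=(u,v)$. Put $\alpha_j=h(\Gamma_{00},\Gamma_{10})$ and $\beta_j=h(\Gamma_{00},\Gamma_{01})$. Independence gives
$$H(\Pi_i)\ge\sum_jI(U_{ji},V_j;\Pi_i\mid b,\xi,G)\ge\frac12\sum_j\mathbb E(\alpha_j^2+\beta_j^2).$$
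By the identity in Lemma 9, $h(\Gamma_{00},\Gamma_{11})=h(\Gamma_{10},\Gamma_{01})\le\alpha_j+\beta_j$. Hence
$$h^2(\Gamma_{01},\Gamma_{11})\le(\alpha_j+2\beta_j)^2\le5(\alpha_j^2+\beta_j^2).$$

On input $01$, party $j$ is silent. On input $11$, it plays $\xi_{ji}$ to $i$ alone. By the product form of transcripts, the law of Bob's private data given $\Pi_i$ is the same in both cases. Those data and $\Pi_i$ determine $(V_{-j},\Pi)$. Data processing, followed by averaging over $(b,\xi,G_{-j})$, gives
$$\sum_j\mathbb E_{x\sim\mu_{ji}}\Delta_{ji}(x)\le\sum_j\mathbb E\,h^2(\Gamma_{01},\Gamma_{11})\le10H(\Pi_i).$$

Each message occurs in at most two of the $\Pi_i$. So (1) gives $\sum_iH(\Pi_i)\le(2nA+n)L\le3nAL$. Summing (2) over $j$ completes the proof. ∎

**Choosing the Imitations.** Put $k=\lceil10^4(T'+2)L\rceil$. For each $j\in J$, define the following *isolated experiment*.

1. Draw $(b_1,S_1),\dots,(b_k,S_k)$ independently from $P_j$.
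2. *Merge* the scripts. On each channel and in each round, keep the longest of the $k$ messages, breaking ties lexicographically.
3. Run party $j$ with input $0$ on the merged scripts, with silence from the rest of $J$.

Let $Y\in\mathcal Y$ be its messages to $W$, cut off after the first $T'$ bits. Let $o$ be its output, taken to be $0$ if it has none.

The law of $Y$ depends continuously on $\nu=(\nu_j)_{j\in J}$, because it is polynomial in the finitely many numbers $\mu_{j'i}(x)$. We thus have a continuous map from a product of simplices to itself. By Brouwer's fixed-point theorem, we can choose $\nu$ so that **$Y$ has law $\nu_j$ in the isolated experiment of every $j$.** Fix this $\nu$.

Let $c_j$ be the expected number of nonsilent scripts under $P_j$. Since $\Pr[V_j=1]=1/4$, we have $\sum_jc_j\le4nA$. By Lemma 10 and Markov's inequality, some $j$ satisfies both
$$c_j\le12nA/q\qquad\text{and}\qquad\mathbb E_{y\sim\nu_j}h^2(P_j,P_j^{\bar y})\le360\rho.$$
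This party is the victim.

Let $\Phi(y,o)$ be the law of $(Y,o)$ in its isolated experiment. Let $\Phi(y,o\mid S)$ be the law when $S_1$ is set to $S$. Define three laws on tuples $(b,S,y,o)$:
$$D_0=P_j(b,S)\,\Phi(y,o),\qquad D_1=P_j^{\bar y}(b,S)\,\Phi(y,o),\qquad D_2=P_j(b,S)\,\Phi(y,o\mid S).$$
Since $Y$ has law $\nu_j$,
$$\mathrm{TV}(D_0,D_1)\le\sqrt{720\rho}<0.01.\tag{3}$$
The $k$ samples are independent and are treated symmetrically. So by (1),
$$I(b_1,S_1;Y,o)\le H(Y,o)/k\le10^{-4}.$$
Pinsker's inequality now gives
$$\mathrm{TV}(D_0,D_2)<0.01.\tag{4}$$

**The Attack.** Give $j$ input $0$, and give $W$ a common uniform input $b$. Before the execution, the adversary samples $S_2,\dots,S_k$. Let $F$ be the set of parties with a nonsilent script in one of these samples. Then
$$\mathbb E|F|\le kc_j\le2.4\cdot10^5\rho q<q/100.$$
If $|F|>q$, the adversary corrupts nobody. Otherwise it corrupts $J\setminus\{j\}$, the set $F$, and the parties heavy for $j$. These number fewer than $t$, and they behave as follows.

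- The parties in $J\setminus\{j\}$ act as in a world and send nothing to $j$.
- The corrupted parties in $W$ run the honest code with two changes. Heavy parties ignore $j$'s messages. Parties in $F$ merge their messages to $j$ with the fake scripts.

For a party outside $F$, merging changes nothing. So $j$ receives exactly the merge of the real scripts with $S_2,\dots,S_k$.

Modify this experiment by removing the test on $|F|$ and cutting off $j$'s messages to $W$ after $T'$ bits. By Markov's inequality, the outcome changes with probability at most $0.02$.

Messages in a round depend only on earlier rounds. So the modified interaction produces $(S,y)$ exactly when the world produces $S$ on the fixed scripts $\bar y$, and the victim produces $y$ on the fixed scripts $S$. The two sides use independent randomness. The law of $(b,S,y,o)$ is therefore
$$D_3=P_j^{\bar y}(b,S)\,\Phi(y,o\mid S).$$

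Thus $D_3D_0=D_1D_2$ pointwise. For $u,v\ge0$, we have $(1-uv)_+\le(1-u)_++(1-v)_+$. Apply this to $u=D_1/D_0$ and $v=D_2/D_0$, and average under $D_0$. By (3) and (4),
$$\mathrm{TV}(D_0,D_3)\le\mathrm{TV}(D_0,D_1)+\mathrm{TV}(D_0,D_2)<0.02.$$
Under $D_0$, the output $o$ is independent of $b$. So in the real attack, $j$ outputs $b$ with probability at most $0.54$.

The same execution arises if $j$ is also corrupted but follows the protocol. All honest inputs then equal $b$, so the honest parties in $W$ output $b$ with probability at least $0.99$. At least one such party exists. In the real attack, $j$ agrees with them with probability at least $0.99$. So $j$ outputs $b$ with probability at least $0.98$, a contradiction.

Hence $\rho>10^{-8}$, which is the claimed bound. The last statement of the theorem follows by taking $A=T$. ∎

Every adversary in this proof is a mixture of adversaries that run the honest code and replay fixed strings. So the bound also holds for efficient protocols that are secure only against nonuniform polynomial-time adversaries. Cryptography without setup does not avoid it.

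### 8.3 Proof of Theorem 4

Put $\eta=0.01$, $k=n-3t$ and $\ell=\lfloor t/2\rfloor$. We may assume that $n$ is large. Divide the parties into a set $B$ of size $t$, sets $X$ and $Y$ of size $\ell$, and a remainder $D$. Then $|D|\ge t+k\ge n/3$. Let $z,x,y$ be the input bits of $B,X,Y$, and define
$$f=\langle x,y\rangle\ \vee\ \bigvee_{i\in B}z_i,$$
where the inner product is taken modulo $2$. The parties in $D$ always receive input $0$.

Run the parties outside $B$ until time $R$, with unit delays and no messages from $B$. This is a legal execution with $B$ corrupted. So a fixed party of $X$ produces its output except with probability $\eta$. Call its value for $f$ the bit $o$, with $o=0$ if it has none.

**Correctness.** The same partial execution occurs when nobody is corrupted and $B$'s messages are delayed past time $R$. In the corresponding ideal execution, the set $S$ is chosen independently of the inputs. For every $z$, the ideal output is within distance $2\eta$ of $o$.

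Take $x=y=0$. The choice $z=0$ shows that $\Pr[o=1]\le2\eta$. The choice $z=(1,\dots,1)$ then shows that $S$ avoids $B$ with probability at least $1-4\eta$. When $S$ avoids $B$, it contains everyone else. Taking $z=0$ again, for all $x,y$ we get
$$\Pr[o\ne\langle x,y\rangle]\le6\eta.\tag{5}$$

**Privacy.** Let $x$ and $y$ be independent and uniform. Let Carol consist of the $k$ parties of $D$ that send and receive the fewest bits in expectation. Together they send and receive at most $6Ak$ bits in expectation. Divide the rest of $D$ equally between $X$ and $Y$, and call the resulting groups Alice and Bob. Each has exactly $t$ parties.

Let $M$ be the messages between Alice and Bob, and let $Z$ be the messages between either of them and Carol. By (1), $H(Z)\le(6Ak+1)L$.

Suppose Bob is corrupted but follows the protocol, while $B$ is honest and delayed. The simulator receives only one bit that depends on $x$. So its simulated transcript $M^*$ satisfies $H(x\mid y,M^*)\ge\ell-1$.

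The triples $(x,y,M)$ and $(x,y,M^*)$ can be coupled to differ with probability at most $\eta$. Conditioning on whether they differ gives $H(x\mid y,M)\ge\ell-2-\eta\ell$. The same argument applies to Alice. Since $x$ and $y$ are independent,
$$I(x,y;M)\le I(x;M\mid y)+I(y;M\mid x)\le2\eta\ell+4.$$
Put $\Pi=(M,Z,o)$ and $I=I(x,y;\Pi)$. Then
$$I\le2\eta\ell+5+(6Ak+1)L.\tag{6}$$

**Information Needed for the Inner Product.** Given $\Pi$, the vectors $x$ and $y$ are independent, with some laws $p$ and $p'$. Call a point *large* if its probability exceeds $2^{-3\ell/4}$. If the large points of $p$ have mass $\alpha$, then $H(p)\le1+\ell-\alpha\ell/4$. Thus $\alpha\le4(\ell+1-H(p))/\ell$, and likewise for $p'$.

The remaining parts of $p$ and $p'$ each have Euclidean norm at most $2^{-3\ell/8}$. The matrix $((-1)^{\langle x,y\rangle})_{x,y}$ has operator norm $2^{\ell/2}$. So these parts contribute at most $2^{-\ell/4}$ to the bias of the inner product. Averaging over $\Pi$ and using (5), we get
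$$1-12\eta\le2^{-\ell/4}+\frac{4(I+2)}{\ell}.$$
Hence $I\ge\ell/5$ for large $n$. By (6), $(6Ak+1)L\ge\ell/6$, and so $A=\Omega(n/(kL))$. ∎

## 9 Conclusion

Without setup, a per-party cost of $\tilde O(m/n+\sqrt n)$ is compatible with every $t<n/3$ in a synchronous network. In an asynchronous network, it is compatible with every constant corrupted fraction below $1/3$, but not with $n=3t+1$. In both models, the $\sqrt n$ term is necessary even for agreeing on one bit.

Several questions remain. We have not shown that the $m/n$ term is necessary for communication, nor found the best power of $1/\epsilon$. At the exact synchronous threshold, can the total communication be made much smaller than $n^{3/2}$? Is subquadratic asynchronous agreement, which needs no privacy, possible at $n=3t+1$? Finally, our protocols rely on the adversary being static.

## References

[Bat68] K. Batcher. Sorting networks and their applications. AFIPS 1968.

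[BCG21] E. Boyle, R. Cohen, A. Goel. Breaking the $O(\sqrt n)$-bit barrier: Byzantine agreement with polylog bits per party. PODC 2021.

[BCP15] E. Boyle, K.-M. Chung, R. Pass. Large-scale secure computation: Multi-party computation for (parallel) RAM programs. CRYPTO 2015.

[BGH13] N. Braud-Santoni, R. Guerraoui, F. Huc. Fast Byzantine agreement. PODC 2013.

[BGP92] P. Berman, J. Garay, K. Perry. Bit optimal distributed consensus. In *Computer Science: Research and Applications*, 1992.

[BHR07] Z. Beerliová-Trubíniová, M. Hirt, M. Riser. Efficient Byzantine agreement with faulty minority. ASIACRYPT 2007.

[BJKS04] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *JCSS*, 2004.

[BKLL20] E. Blum, J. Katz, C.-D. Liu-Zhang, J. Loss. Asynchronous Byzantine agreement with subquadratic communication. TCC 2020.

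[BKR94] M. Ben-Or, B. Kelmer, T. Rabin. Asynchronous secure computations with optimal resilience. PODC 1994.

[Can01] R. Canetti. Universally composable security: A new paradigm for cryptographic protocols. FOCS 2001.

[CDN15] R. Cramer, I. Damgård, J. B. Nielsen. *Secure Multiparty Computation and Secret Sharing*. Cambridge University Press, 2015.

[CGHZ16] S. Coretti, J. Garay, M. Hirt, V. Zikas. Constant-round asynchronous multi-party computation based on one-way functions. ASIACRYPT 2016.

[CW92] B. Coan, J. Welch. Modular construction of a Byzantine agreement protocol with optimal message bit complexity. *Information and Computation*, 1992.

[DKMSZ] V. Dani, V. King, M. Movahedi, J. Saia, M. Zamani. Secure multi-party computation in large networks. arXiv:1203.0289.

[DLN19] I. Damgård, K. G. Larsen, J. B. Nielsen. Communication lower bounds for statistically secure MPC, with or without preprocessing. CRYPTO 2019.

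[FLM86] M. Fischer, N. Lynch, M. Merritt. Easy impossibility proofs for distributed consensus problems. *Distributed Computing*, 1986.

[GK24] Y. Gelles, I. Komargodski. Optimal load-balanced scalable distributed agreement. STOC 2024.

[HKK08] D. Holtby, B. Kapron, V. King. Lower bound for scalable Byzantine agreement. *Distributed Computing*, 2008.

[Jay09] T. S. Jayram. Hellinger strikes back: A note on the multi-party information complexity of AND. RANDOM 2009.

[KKKSS10] B. Kapron, D. Kempe, V. King, J. Saia, V. Sanwalani. Fast asynchronous Byzantine agreement and leader election with full information. *ACM Transactions on Algorithms*, 2010.

[KLST11] V. King, S. Lonargan, J. Saia, A. Trehan. Load balanced scalable Byzantine agreement through quorum building, with full information. ICDCN 2011.

[KSSV06] V. King, J. Saia, V. Sanwalani, E. Vee. Towards secure and scalable computation in peer-to-peer networks. FOCS 2006.

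[MW26] M. Mizrahi, R. Wattenhofer. Subcubic coin tossing in asynchrony without PKI. arXiv:2603.02071.

[PVZ12] J. Phillips, E. Verbin, Q. Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. SODA 2012.

[PW96] B. Pfitzmann, M. Waidner. Information-theoretic pseudosignatures and Byzantine agreement for $t\ge n/3$. IBM Research Report RZ 2882, 1996.

[RB89] T. Rabin, M. Ben-Or. Verifiable secret sharing and multiparty protocols with honest majority. STOC 1989.

[Bra87] G. Bracha. Asynchronous Byzantine agreement protocols. *Information and Computation*, 1987.
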